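\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\CRIS}{\mathrm{CRIS}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
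\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title[Log crystalline higher direct image]{On log crystalline higher direct image via \'etale $p$-cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Moon, and Shimizu on boundedness, base change, and perfectness of the crystalline higher direct image for fine log schemes. We pass from local to global by Artin's bound on the \'etale $p$-cohomological dimension in characteristic $p$, so no simplicial embedding or \v{C}ech complex is needed. One argument covers both the big and the small sites.
\end{abstract}

\maketitle

\section{Introduction}

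The purpose of this note is to give a short proof of the three basic theorems on the log crystalline higher direct image, in the full generality obtained by Du, Moon, and Shimizu \cite{DMS}.

Crystalline cohomology was developed for schemes by Berthelot \cite{Ber} and extended to log schemes by Kato \cite{Kato}. In both settings one computes locally, by embedding into something smooth, and then assembles the local answers. A scheme of finite type can be embedded Zariski locally, so a finite \v{C}ech complex does the assembling. A fine log structure has charts only \'etale locally, and the \v{C}ech complex of an \'etale covering is unbounded. This is the main difficulty of the log case.

Let us state the theorem. Let $\Sigma^\sharp$ be a fine log scheme $\Sigma$, on which a prime $p$ is nilpotent, together with a quasi-coherent PD-ideal $(\calJ_\Sigma,\gamma_\Sigma)$. A \emph{log $\Sigma^\sharp$-scheme} is a log scheme $X$ over $\Sigma$ to which $\gamma_\Sigma$ extends. An object $(W,Q)$ of the big site $(X/\Sigma^\sharp)_\CRIS$ consists of a strict morphism $W\to X$, an exact closed immersion $W\hookrightarrow Q$ over $\Sigma$ into an integral quasi-coherent log scheme, and a PD-structure on its ideal $\calJ_Q$ compatible with $\gamma_\Sigma$. Coverings come from \'etale coverings of $Q$, and $\calO_{X/\Sigma}(W,Q)=\Gamma(Q,\calO_Q)$. The small site $(X/\Sigma^\sharp)_\cris$ consists of the objects with $W$ \'etale over $X$.

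\begin{thm}[{\cite[Thm.~1.1]{DMS}}]\label{thm:main}
Let $X$ and $Y$ be fine log $\Sigma^\sharp$-schemes, $f\colon X\to Y$ a morphism over $\Sigma$, and $\calE$ a quasi-coherent $\calO_{X/\Sigma}$-module.
\begin{enumerate}
\item (Boundedness: Theorem~\ref{thm:bounded}) Suppose that $Y$ is quasi-compact and that $f$ is quasi-separated and of finite type. Then $R^qf_{\CRIS,\ast}\calE=0$ for $q\geq r$, where the integer $r$ depends only on $f$.
\item (Base change: Theorem~\ref{thm:bc}) Suppose that $f$ is smooth, integral, and qcqs, and that $\calE$ is flat. Let $\Sigma'^\sharp\to\Sigma^\sharp$ be a morphism of log PD-schemes and $g\colon Y'\to Y$ a morphism over it from a log $\Sigma'^\sharp$-scheme, with $\Sigma'$ and $Y'$ integral and quasi-coherent. Let $f'$ and $g'$ be the projections of $X'=X\times_YY'$ to $Y'$ and $X$. Then the base change map
\[
Lg_\CRIS^\ast Rf_{\CRIS,\ast}\calE\to Rf'_{\CRIS,\ast}g'^\ast_\CRIS\calE
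\]
is an isomorphism.
\item (Perfectness: Theorem~\ref{thm:perfect}) Suppose that $f$ is smooth, integral, and proper, and that $\calE$ is finite locally free. Then the complex of $\calO_{Y/\Sigma}$-modules $Rf_{\CRIS,\ast}\calE$ is perfect.
\end{enumerate}
All three statements are also true for the small sites.
\end{thm}

On the big sites $g_\CRIS^\ast$ is exact, so there the letter $L$ may be dropped.

\begin{rem}\hfill
\begin{enumerate}
\item Before \cite{DMS}, boundedness on the small site was known for schemes \cite[Thm.~V.3.2.4]{Ber}, and for Zariski log structures or smooth $f$ \cite[Prop.~2.3.11, Rem.~2.3.13]{NS}. Olsson \cite[Thm.~2.5.15]{Ols} has a version for tame Noetherian Deligne--Mumford stacks. The proof in \cite[\S~7]{DMS} uses a simplicial embedding and the \'etale alternating \v{C}ech complex, and descends de Rham complexes to quotients of PD-envelopes by symmetric groups.
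\item Base change is due to Berthelot for schemes \cite[Thm.~V.3.5.1]{Ber}, and Kato stated the log version \cite[Thm.~6.10]{Kato}. The proof in \cite[\S~8]{DMS} follows Berthelot and works with diagrams of topoi.
\item Earlier forms of perfectness are \cite[Thm.~7.16]{BO}, \cite[07MX]{Sta}, and \cite[1.11]{Bei}. The proof in \cite[\S~9]{DMS} carries out a sketch of Faltings \cite[pp.~247--248]{Fal}. It bounds the Tor-dimension by a \v{C}ech--de Rham bicomplex, which requires the flatness of certain PD-envelopes.
\end{enumerate}
\end{rem}

Here is an outline of our proof. The value of $Rf_{\CRIS,\ast}\calE$ on an affine object $(U,T)$ is the cohomology of a complex $Ru_\ast\calE$ of \'etale sheaves on $X_U=X\times_YU$. The main observation is that these sheaves are killed by a power of $p$, while $p$ is nilpotent on $X_U$. By Artin--Schreier theory \cite[Exp.~X, Thm.~5.1]{SGA4}, the scheme $X_U$ has finite cohomological dimension for \emph{all} such sheaves, quasi-coherent or not. So boundedness is an \'etale local question on $X$. Finite cohomological dimension also implies a projection formula, which makes base change and finite Tor-dimension \'etale local questions as well. In particular, we never have to compare two local embeddings, and none of the \v{C}ech constructions listed above is needed. We are not aware of an earlier proof of Theorem~\ref{thm:main} along these lines.

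The remaining ideas are known ones. Locally, we use the torsor of liftings of finitely many sections of the log structure, which appears in Beilinson's paper \cite[1.6, Rem.~(i)]{Bei}. It gives a finite Koszul resolution of $\calE$. This is the linearized de Rham complex of Grothendieck and Berthelot \cite[\S~6]{BO} written in coordinates. We construct it directly, without stratifications, connections, or the \v{C}ech--Alexander complex, and it takes the place of the de Rham comparison of \cite[Thm.~6.4]{Kato} and \cite[\S~6]{DMS}. (See \cite{BdJ} for another short route to that comparison for schemes.) For pseudo-coherence we use Faltings's Frobenius twist, as in \cite[\S~9]{DMS}. Apart from this idea, we take from \cite{DMS} only the definitions of the big site and of $f_\CRIS$, which are needed to state the theorem.

Notation is fixed in \S~\ref{sec:sites}. The local computation is in \S~\ref{sec:local}, and the input from \'etale cohomology is in \S~\ref{sec:etale}. The three parts of Theorem~\ref{thm:main} occupy \S~\ref{sec:bounded}, \ref{sec:bc}, and \ref{sec:perfect}.

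\medskip
\noindent\textbf{Conventions}.
We use the terminology of \cite{Kato}. All log structures are \'etale, integral, and quasi-coherent, and a log scheme $(X,M_X)$ is denoted by $X$. The words ``smooth'' and ``integral'' have their logarithmic meaning. The words ``\'etale'', ``flat'', ``proper'', and so on refer to underlying schemes, and an \'etale $X$-scheme carries the log structure pulled back from $X$.

A \emph{thickening} is an exact closed immersion $W\hookrightarrow Q$ defined by a nil ideal $\calJ_Q$. Every object of a crystalline site is one. For a thickening we identify $W_\et$ with $Q_\et$. We have
\begin{equation}\label{eq:thickening}
M_W^\gp=M_Q^\gp/(1+\calJ_Q),\qquad M_Q=M_Q^\gp\times_{M_W^\gp}M_W,
\end{equation}
and $Q$ is fine if $W$ is \cite[\S~IV.2.1]{Ogus}.

\section{Crystalline sites and projections to \'etale topoi}\label{sec:sites}

We recall some formal properties of the sites. In this section and the next, log schemes need not be fine. Choose either the big or the small sites once and for all. Write $\calC(X)$ for the site of $X$ and $\calO$ for its structure sheaf. We denote by $Q$ both an object $(W,Q)$ and the sheaf it represents.

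A sheaf $\calF$ has a restriction $\calF|_Q$ to the localized site and a restriction $\calF_Q$ to $Q_\et$, and $H^q(Q,\calF)=H^q(Q_\et,\calF_Q)$. The functor $\calF\mapsto\calF_Q$ is the inverse image for a morphism of topoi, so it preserves quasi-coherent, flat, and finite locally free modules. Evaluating local presentations shows that a quasi-coherent module $\calE$ is a crystal. Hence, for $Q=\Spec R$ affine,
\begin{equation}\label{eq:qcoh}
\calE|_Q=\calE(Q)\otimes_R\calO\qquad\text{and}\qquad H^q(Q,\calE)=0\quad(q>0).
\end{equation}

Let $g\colon Y'\to Y$ lie over $\Sigma'^\sharp\to\Sigma^\sharp$. A \emph{$g$-PD morphism} from $(U',T')\in\calC(Y')$ to $(U,T)\in\calC(Y)$ is a morphism of log PD-schemes $h\colon T'\to T$ over $\Sigma'\to\Sigma$ such that $U'\to U$ lies over $g$. The morphism of ringed topoi $g_\CRIS$ or $g_\cris$, which we simply call $g$, is characterized by the fact that $g^{-1}T$ is the sheaf of $g$-PD morphisms to $T$; see \cite[(5.9)]{Kato}, \cite[1.5]{Bei}, and \cite[\S~4]{DMS}. Thus $h$ induces a morphism of localized ringed topoi. By \eqref{eq:qcoh}, we have $(g^\ast\calE)_{T'}=h^\ast\calE_T$ for quasi-coherent $\calE$.

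\begin{setup}\label{setup}
Let $f\colon X\to Y$ be a morphism of log $\Sigma^\sharp$-schemes and $(U,T)$ an object of $\calC(Y)$ with $T=\Spec A$ affine. Put $X_U=X\times_YU$. Let $\tilde\gamma$ be the PD-structure on $\calJ_T+\calJ_\Sigma\calO_T$ extending the two given ones.
\end{setup}

For $V$ \'etale over $X_U$, let $\calC(V/T)$ be the site of objects $(W,Q)\in\calC(X)$ equipped with an $f$-PD morphism to $(U,T)$ and a lifting of $W\to X_U$ to $V$. Equivalently, an object is a strict morphism $W\to V$ (\'etale in the small case), a thickening $W\hookrightarrow Q$ over $T$, and a PD-structure on $\calJ_Q$ compatible with $\tilde\gamma$. In the small case $\tilde\gamma$ extends to $V$, because $V$ is \'etale over $X$ and $\calJ_T\calO_V=0$. In the big case we do not assume this.

There is a morphism of topoi
\[
u\colon\Sh(\calC(X_U/T))\to\Sh(X_{U,\et})
\]
for which $(u^{-1}\calF)_Q$ is the pullback of $\calF$ to $W_\et=Q_\et$; indeed, this functor commutes with colimits and finite limits. By definition, $\calC(V/T)$ is the localization of $\calC(X_U/T)$ at $u^{-1}V$, so $(Ru_\ast\calE)|_V$ can be computed on $\calC(V/T)$. Likewise, $\calC(X_U/T)$ is the localization of $\calC(X)$ at $f^{-1}T$. Therefore every $\calO$-module $\calE$ on $\calC(X)$ satisfies
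\begin{equation}\label{eq:K}
K_T(\calE)\coloneqq R\Gamma(T,Rf_\ast\calE)=R\Gamma(X_{U,\et},Ru_\ast\calE)\quad\text{in }D(A).
\end{equation}

\section{A local Koszul resolution}\label{sec:local}

We work in Set-up~\ref{setup} and fix $V$ \'etale over $X_U$. For $m\in\Gamma(V,M_V)^d$, let $\calP_m$ be the sheaf on $\calC(V/T)$ given by
\[
\calP_m(W,Q)=\{s\in\Gamma(Q,M_Q)^d : s|_W=m|_W\}.
\]
By \eqref{eq:thickening}, it is a torsor under the sheaf $Q\mapsto\Gamma(Q,1+\calJ_Q)^d$.

\begin{defn}
The tuple $m$ is a \emph{frame} if $\calP_m$ is represented by an object $(V^\flat,D)$ such that $V^\flat\to V$ is a closed immersion. In that case we regard sheaves on $D_\et=V^\flat_\et$ as sheaves on $V_\et$ by direct image.
\end{defn}

\begin{prop}\label{prop:local}
Let $m$ be a frame of length $d$. Every quasi-coherent module $\calE$ on $\calC(V/T)$ has a functorial resolution $\calE\to\calL^\bullet(\calE)$ by $u_\ast$-acyclic $\calO$-modules in degrees $[0,d]$, with
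\[
u_\ast\calL^i(\calE)=\calE_D\otimes_\Z{\textstyle\bigwedge^i}\Z^d.
\]
If $p$ kills $\calE$, then it kills $\calL^\bullet(\calE)$.
\end{prop}

\begin{proof}
Let $j$ be the localization morphism at $D$. Put $\calL(\calE)=j_\ast(\calE|_D)$; this is the sheaf $Q\mapsto\calE(Q\times D)$. Call an object $(W,Q)$ \emph{split} if $Q=\Spec R$ is affine and $\calP_m(Q)\neq\emptyset$. Every object is covered by split ones, so we may describe sheaves and their morphisms on split objects.

Let $Q$ be split and choose $s\in\calP_m(Q)$. On an object $Q_1$ over $Q$, a lifting of $m$ is uniquely of the form $((1+\xi_k)s_k)_k$ with $\xi_k\in\Gamma(Q_1,\calJ_{Q_1})$. By the universal property of the PD-polynomial algebra, $Q\times D$ is therefore represented by $W\hookrightarrow\Spec R\langle\xi_1,\dots,\xi_d\rangle$, with the log structure pulled back from $Q$. By \eqref{eq:qcoh},
\begin{equation}\label{eq:L}
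\calL(\calE)(Q)=\calE(Q)\otimes_RR\langle\xi_1,\dots,\xi_d\rangle.
\end{equation}

Consider the commuting operators $\partial_k=(1+\xi_k)\,\partial/\partial\xi_k$. The operator $\partial_k$ is the unique $R$-linear PD-derivation of $\calO(Q\times D)$ with $\partial_k(1+\xi_l)=\delta_{kl}(1+\xi_l)$ for all $l$. Changing $s$ multiplies each $1+\xi_l$ by a unit of $R$, which does not affect this condition. So the $\partial_k$ are independent of $s$, and hence functorial in $Q$. Through \eqref{eq:L} they define commuting $\calO$-linear endomorphisms of $\calL(\calE)$. Let $\calL^\bullet(\calE)=\calL(\calE)\otimes_\Z\bigwedge^\bullet\Z^d$ be their Koszul complex.

The value of $\calL^\bullet(\calE)$ on $Q$ is the tensor product over $R$ of $\calE(Q)$ and the $d$ complexes $\partial_k\colon R\langle\xi_k\rangle\to R\langle\xi_k\rangle$. The map $\partial/\partial\xi_k$ sends $\xi_k^{[n]}$ to $\xi_k^{[n-1]}$, and $1+\xi_k$ is a unit since $\xi_k$ is nilpotent. Thus $\partial_k$ kills $R$ and maps $\bigoplus_{n>0}R\xi_k^{[n]}$ isomorphically onto $R\langle\xi_k\rangle$. Each of the $d$ complexes is therefore the direct sum of $R$ and a contractible complex, and $\calE\to\calL^\bullet(\calE)$ is a resolution.

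Since $Q\times D$ is affine for split $Q$, we have $R^qj_\ast(\calE|_D)=0$ for $q>0$. For $V_1$ \'etale over $V$, the sheaf $u^{-1}V_1\times D$ is represented by the \'etale $D$-scheme $D_1$ lifting $V_1\times_VV^\flat$. Hence
\[
H^q(u^{-1}V_1,\calL(\calE))=H^q(D_{1,\et},\calE_D).
\]
So $R^qu_\ast\calL(\calE)$ is the $q$th direct image of $\calE_D$ along the closed immersion $V^\flat\to V$. It is $\calE_D$ for $q=0$ and vanishes for $q>0$.
\end{proof}

\section{\'Etale cohomology of \texorpdfstring{$p$}{p}-torsion sheaves}\label{sec:etale}

We call an abelian sheaf \emph{$p$-torsion} if a power of $p$ kills it.

\begin{thm}[Artin]\label{thm:artin}
Let $S$ be an affine scheme on which $p$ is nilpotent. Then $H^q(S_\et,\calF)=0$ for every $p$-torsion sheaf $\calF$ and every $q\geq2$.
\end{thm}

\begin{proof}
By topological invariance and d\'evissage, we may assume that $p$ kills $\calO_S$ and $\calF$. Cohomology is compatible with filtered colimits of sheaves and of rings, so we may assume that $\calF$ is constructible, and then that $S$ is Noetherian. This case is contained in \cite[Exp.~X, Thm.~5.1]{SGA4}. We recall the standard argument, since it is short.

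After filtering $\calF$, we may assume that it is the extension by zero of a locally constant sheaf on a connected locally closed subscheme $S_0$. A Sylow $p$-subgroup of the monodromy group gives a finite \'etale cover $S_1\to S_0$, of degree prime to $p$, on which $\calF$ is an iterated extension of copies of $\F_p$. By Zariski's main theorem, $S_1\to S$ is an open immersion $j\colon S_1\to S_2$ followed by a finite map $\pi$. The trace makes $\calF$ a direct summand of $\pi_\ast j_!(\calF|_{S_1})$. Since $\pi_\ast$ is exact, it remains to treat $j_!\F_p$ on the affine scheme $S_2$. For this, use the Artin--Schreier sequence
\[
0\to j_!\F_p\to\mathcal I\xrightarrow{x\mapsto x^p-x}\mathcal I\to0,
\]
where $\mathcal I$ is a quasi-coherent ideal defining $S_2\smallsetminus S_1$.
\end{proof}

The following consequences are also standard.

\begin{cor}\label{cor:etale}
Let $S$ be a qcqs scheme on which $p$ is nilpotent.
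\begin{enumerate}
\item There is an integer $c$ such that $H^q(S'_\et,\calF)=0$ for all $q>c$, all affine morphisms $S'\to S$, and all $p$-torsion sheaves $\calF$ on $S'_\et$.
\item Let $A$ be a ring in which $p$ is nilpotent. Suppose that $\calK\in D(S_\et,A)$ is \'etale locally represented by bounded complexes of flat sheaves of $A$-modules. Then $R\Gamma(S_\et,\calK)$ has finite Tor-dimension, and for every $A$-module $N$ the natural map
\[
R\Gamma(S_\et,\calK)\Lotimes_AN\to R\Gamma(S_\et,\calK\Lotimes_AN)
\]
is an isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For affine $S$, take $c=1$. If $c$ works for two open subschemes and their intersection, then $c+1$ works for their union, by Mayer--Vietoris. Now use induction on the number of affine opens needed to cover $S$, first for separated $S$ and then in general.

(2) As $S$ is quasi-compact, there is an interval $[a,b]$ such that $\calK\Lotimes_AN\in D^{[a,b]}$ for all $N$. By (1), the target of the map lies in $D^{[a,b+c]}$ and the source lies in $D^{\leq b+c}$. The map is an isomorphism for free $N$, because cohomology of $S_\et$ commutes with direct sums. We show by descending induction on $q$ that it is bijective on $H^q$ for all $N$. Choose an exact sequence $0\to N_1\to N_0\to N\to0$ with $N_0$ free, and compare the two long exact sequences. Bijectivity on $H^{q+1}$ gives surjectivity on $H^q$ for $N$. Since $N$ is arbitrary, we have surjectivity for $N_1$ too, and the five lemma gives bijectivity for $N$. It follows that $R\Gamma(S_\et,\calK)$ has Tor-amplitude in $[a,b+c]$.
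\end{proof}

\section{Boundedness of the higher direct image}\label{sec:bounded}

From now on, $f\colon X\to Y$ is a morphism of fine log $\Sigma^\sharp$-schemes. All objects of $\calC(X)$ and $\calC(Y)$ are then fine.

\begin{thm}\label{thm:bounded}
Suppose that $Y$ is quasi-compact and that $f$ is quasi-separated and of finite type. There is an integer $r$, depending only on $f$, such that $R^qf_\ast\calE=0$ for all $q\geq r$ and all quasi-coherent $\calE$ on $\calC(X)$.
\end{thm}

\begin{proof}
The sheaf $R^qf_\ast\calE$ is associated to $T\mapsto H^q(K_T(\calE))$. Fix a finite affine open covering of $Y$. Every object of $\calC(Y)$ is covered by affine objects lying over members of this covering. So we may assume that $Y$ is affine, and it suffices to bound $K_T(\calE)$ uniformly for affine $T$. Then $X$ is qcqs and each $X_U\to X$ is affine. Let $c$ be given by Corollary~\ref{cor:etale}(1) for $S=X$, and let $d$ be given by Proposition~\ref{prop:vanishing} below. The sheaves $R^bu_\ast\calE$ are $p$-torsion, so the Leray spectral sequence
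\[
H^a(X_{U,\et},R^bu_\ast\calE)\implies H^{a+b}(K_T(\calE))
\]
shows that $r=c+d+1$ works.
\end{proof}

\begin{prop}\label{prop:vanishing}
Suppose that $Y$ is affine and $f$ is of finite type. There is an integer $d$, depending only on $f$, such that $R^bu_\ast\calE=0$ for all $b>d$, all affine $(U,T)\in\calC(Y)$, and all quasi-coherent $\calE$.
\end{prop}

\begin{proof}
Each point of $X$ has an affine \'etale neighborhood $X_\lambda$ with a fine chart. Take finitely many generators $x_k$ of the $\calO(Y)$-algebra $\calO(X_\lambda)$. Replacing $x_k$ by $1+x_k$ where necessary, we may assume that none of them vanishes at the chosen point. Shrink $X_\lambda$ by inverting them. The $x_k^{\pm1}$ and the generators of the chart form a tuple $m$ of sections of $M_{X_\lambda}$. This tuple generates $M_{X_\lambda}/\calO^\times$, and its image generates the $\calO(Y)$-algebra $\calO(X_\lambda)$. Finitely many $X_\lambda$ cover $X$. Appending copies of $1$, we may assume that their tuples have the same length $d$.

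Given $(U,T)$, put $V=X_\lambda\times_YU$. By Proposition~\ref{prop:local}, it suffices to show that $m$ is a frame on $V$. Let $\A^{(d)}_T$ be the affine $d$-space over $T$ with the log structure generated by $M_T\oplus\N^d$. A $T$-morphism $Q\to\A_T^{(d)}$ is the same as an element of $\Gamma(Q,M_Q)^d$. So $m$ defines a closed immersion $V\hookrightarrow\A^{(d)}_T$ of fine log schemes, and $\calP_m(W,Q)$ is the set of extensions of $W\to V\hookrightarrow\A_T^{(d)}$ to $Q$.

This closed immersion has a log PD-envelope $V^\flat\hookrightarrow D$ \cite[(5.3)--(5.6)]{Kato}. By definition, it is final among the exact closed immersions of fine log schemes that carry a PD-structure compatible with $\tilde\gamma$ and map to $V\hookrightarrow\A_T^{(d)}$. \'Etale locally, it is the ordinary PD-envelope of an exact closed immersion of $V$. Hence $V^\flat\to V$ is an exact closed immersion. It is an isomorphism when $\tilde\gamma$ extends to $V$, in particular in the small case. Thus $(V^\flat,D)$ is an object of $\calC(V/T)$, and it represents $\calP_m$.
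\end{proof}

\section{Base change}\label{sec:bc}

In this section we use the notation and assumptions of Theorem~\ref{thm:main}(2), and put $\calE'=g'^\ast\calE$. Recall that a smooth and integral morphism of fine log schemes is flat and locally of finite presentation \cite[(3.3), Cor.~4.5]{Kato}. Recall also that the base change of an integral morphism, formed in the category of all log schemes, again has an integral and quasi-coherent log structure \cite[(4.1), (4.3)]{Kato}, \cite[1.1]{Bei}. So all the fiber products below commute with passing to underlying schemes.

\begin{thm}\label{thm:value}
Let $h\colon(U',T')\to(U,T)$ be a $g$-PD morphism with $T=\Spec A$ and $T'=\Spec A'$. Then $K_T(\calE)$ has finite Tor-dimension, and pullback induces an isomorphism
\[
K_T(\calE)\Lotimes_AA'\xrightarrow{\cong}K_{T'}(\calE').
\]
\end{thm}

We need frames that are flat over $T$ and stable under base change. The next lemma adapts Kato's proof of \cite[Prop.~3.4]{Kato} to nil ideals.

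\begin{lem}\label{lem:lift}
The scheme $X_U$ has an \'etale covering by schemes $V$ with the following property. There are a smooth and integral morphism $Z\to T$ with $V=Z\times_TU$ and a frame $m$ on $V$ such that $(V,Z)$ represents $\calP_m$. Moreover, for every $h$ as above, the pullback $m'$ of $m$ to $V'=V\times_UU'$ is a frame, and $\calP_{m'}$ is represented by $(V',Z')$, where $Z'=Z\times_TT'$.
\end{lem}

\begin{proof}
Let $T_1\to T$ be \'etale with a fine chart $P\to\Gamma(T_1,M_T)$. By Kato's criterion for smoothness \cite[Thm.~3.5]{Kato}, the scheme $X_U\times_TT_1$ is covered by \'etale schemes $V$ with a fine chart $P\to P'$ such that
\begin{itemize}
\item the kernel and the torsion part of the cokernel of $P^\gp\to P'^\gp$ are finite of order prime to $p$, and
\item $V\to Z_0\times_TU$ is strict and \'etale, where $Z_0=T_1\times_{\Spec\Z[P]}\Spec\Z[P']$.
\end{itemize}
Since $U\hookrightarrow T$ is a thickening, $V$ lifts uniquely to an \'etale $Z_0$-scheme $Z$. The map $Z\to T$ is smooth by the converse direction of the same criterion. It is integral because it induces the same maps on the stalks of $M/\calO^\times$ as $f$ does. The $\Z_{(p)}$-module $\operatorname{Coker}(P^\gp\to P'^\gp)\otimes\Z_{(p)}$ is free and generated by $P'$, so some $m_1,\dots,m_d\in P'$ form a basis of it. The resulting map
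\[
\theta\colon P^\gp\oplus\Z^d\to P'^\gp
\]
has finite kernel and cokernel of order prime to $p$.

Let $W\hookrightarrow Q$ be any thickening over $T$, and $w\colon W\to V$ any $T$-morphism. We claim that pulling back $m$ gives a bijection
\begin{equation}\label{eq:lift}
\{T\text{-morphisms }Q\to Z\text{ extending }w\}\xrightarrow{\cong}\{\text{liftings of }w^\ast m\text{ to }\Gamma(Q,M_Q)^d\}.
\end{equation}
\'Etale maps have the unique lifting property for thickenings. So $Q\to T$ lifts uniquely to $T_1$ compatibly with $w$, and we may replace $Z$ by $Z_0$. By \eqref{eq:thickening}, the left side is then the set of liftings of $P'^\gp\to M_W^\gp$ to $M_Q^\gp$ that restrict to the given map on $P^\gp$. The right side has the same description with $P^\gp\oplus\Z^d$ in place of $P'^\gp$. The obstruction to lifting a homomorphism to $M_Q^\gp$ lies in $\Ext^1(-,1+\calJ_Q)$, and the liftings, if any, form a torsor under $\Hom(-,1+\calJ_Q)$. Since $p$ is nilpotent and $\calJ_Q$ is nil, sections of $1+\calJ_Q$ locally have $p$-power order, so integers prime to $p$ act invertibly on this sheaf. Hence $\theta$ induces isomorphisms on both groups, and thus a bijection on liftings. This proves the claim.

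As $Z'$ is flat over $T'$, the PD-structure on $\calJ_{T'}+\calJ_{\Sigma'}\calO_{T'}$ extends to $Z'$ \cite[Cor.~3.22]{BO}. So $(V',Z')$ is an object of $\calC(V'/T')$. Its ideal is generated by $\calJ_{T'}$, so every $T'$-morphism from an object of $\calC(V'/T')$ to $Z'$ respects divided powers. Now \eqref{eq:lift} says that $(V',Z')$ represents $\calP_{m'}$. The assertion about $(V,Z)$ is the case $g=\id$, $h=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $V$, $Z$, and $m$ be as in Lemma~\ref{lem:lift}. By Proposition~\ref{prop:local}, $(Ru_\ast\calE)|_V$ is represented by the bounded complex $u_\ast\calL^\bullet(\calE)$. Its terms are finite sums of copies of $\calE_Z$, which is flat over $A$. So Corollary~\ref{cor:etale}(2) applies to $Ru_\ast\calE$. It shows that $K_T(\calE)$ has finite Tor-dimension. It also reduces us to proving that the pullback map
\[
\beta\colon Ru_\ast\calE\Lotimes_AA'\to R\rho_\ast Ru'_\ast\calE'
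\]
is an isomorphism, where $\rho\colon X'_{U'}=X_U\times_UU'\to X_U$ is the projection and $u'$ is the analogue of $u$ for $f'$ and $T'$. We check this on $V$.

Write $G\colon\Sh(\calC(V'/T'))\to\Sh(\calC(V/T))$ for the morphism induced by $g'$ and $h$, so that $uG=\rho u'$. The $g'$-PD morphism $Z'\to Z$ induces a map $\calL(\calE)\to G_\ast\calL(\calE')$ extending $\calE\to G_\ast\calE'$. To see that it commutes with the $\partial_k$, evaluate it along a morphism $Q'\to G^{-1}Q$, with $Q=\Spec R$ split and $Q'=\Spec R'$ affine. Choose $s\in\calP_m(Q)$ and use its pullback on $Q'$. In terms of \eqref{eq:L}, our map is then the natural one
\[
\calE(Q)\otimes_RR\langle\xi_1,\dots,\xi_d\rangle\to\calE'(Q')\otimes_{R'}R'\langle\xi_1,\dots,\xi_d\rangle,\qquad\xi_k\mapsto\xi_k,
\]
which commutes with the $\partial_k$. So we obtain a map of complexes $\calL^\bullet(\calE)\to G_\ast\calL^\bullet(\calE')$.

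The morphism $Z'\to Z$ is the base change of $\Spec A'\to\Spec A$, and $\calE'_{Z'}$ is the pullback of $\calE_Z$. Hence $\calE'_{Z'}$ is $\rho_\ast$-acyclic, and $\calE_Z\otimes_AA'\to\rho_\ast\calE'_{Z'}$ is an isomorphism. Therefore $\beta|_V$ is represented by
\[
u_\ast\calL^\bullet(\calE)\otimes_AA'\to\rho_\ast u'_\ast\calL^\bullet(\calE'),
\]
which in each degree is a sum of copies of that isomorphism.
\end{proof}

\begin{thm}\label{thm:bc}
The base change map $Lg^\ast Rf_\ast\calE\to Rf'_\ast\calE'$ is an isomorphism. Moreover, for every affine object $T=\Spec A$ of $\calC(Y)$,
\begin{equation}\label{eq:crystal}
K_T(\calE)\Lotimes_A\calO\xrightarrow{\cong}(Rf_\ast\calE)|_T.
\end{equation}
\end{thm}

\begin{proof}
For $h\colon T'\to T$ as in Theorem~\ref{thm:value}, pullback gives a map
\[
\alpha_h\colon K_T(\calE)\Lotimes_A\calO\to(Rf'_\ast\calE')|_{T'}
\]
on the localization of $\calC(Y')$ at $T'$. On cohomology sheaves, it is the sheafification of the maps $H^q(K_T(\calE)\Lotimes_AA'')\to H^q(K_{T''}(\calE'))$, where $T''=\Spec A''$ runs over the affine objects over $T'$. So $\alpha_h$ is an isomorphism by Theorem~\ref{thm:value}. The case $g=\id$, $h=\id$ is \eqref{eq:crystal}.

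Now pull \eqref{eq:crystal} back along the morphism of localized ringed topoi defined by $h$. This identifies $(Lg^\ast Rf_\ast\calE)|_{T'}$ with $K_T(\calE)\Lotimes_A\calO$. Under this identification the base change map becomes $\alpha_h$, since both are adjoint to the pullback $K_T(\calE)\to K_{T'}(\calE')$. Finally, the affine objects $T$ cover the final object of $\Sh(\calC(Y))$, so the sheaves $g^{-1}T$ cover that of $\Sh(\calC(Y'))$. In other words, every object of $\calC(Y')$ is covered by affine objects $T'$ that admit some $h$.
\end{proof}

\section{Perfectness of the derived pushforward}\label{sec:perfect}

\begin{thm}\label{thm:perfect}
Suppose that $f$ is smooth, integral, and proper, and that $\calE$ is a finite locally free module on $\calC(X)$. Then $Rf_\ast\calE$ is perfect.
\end{thm}

\begin{proof}
By \eqref{eq:crystal}, it suffices to show that $K_T(\calE)\in D(A)$ is perfect for each affine object $T=\Spec A$. Let a bar denote reduction modulo $p$. Perfectness can be tested after derived reduction modulo a nilpotent ideal \cite[07LU]{Sta}, so it is enough to treat $K_T(\calE)\Lotimes_A\bar A\in D(\bar A)$. This complex has finite Tor-dimension by Theorem~\ref{thm:value}. It is therefore perfect as soon as it is pseudo-coherent \cite[0658]{Sta}.

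The natural map $Ru_\ast\calE\Lotimes_A\bar A\to Ru_\ast\bar\calE$ is an isomorphism. Indeed, on $V$ as in Lemma~\ref{lem:lift}, Proposition~\ref{prop:local} represents it termwise by sums of copies of $\calE_Z\otimes_A\bar A\xrightarrow{\cong}\bar\calE_Z$. Corollary~\ref{cor:etale}(2) now gives $K_T(\calE)\Lotimes_A\bar A\cong K_T(\bar\calE)$, and we conclude by the next proposition.
\end{proof}

\begin{prop}\label{prop:pc}
In the situation above, $K_T(\bar\calE)\in D(\bar A)$ is pseudo-coherent.
\end{prop}

We use two facts about a scheme $S$ that is flat and of finite presentation over a ring $B$.
\begin{enumerate}
\item[(a)] If $S$ is proper over $B$, then $R\Gamma(S_\et,-)$ takes pseudo-coherent complexes of $\calO_S$-modules to pseudo-coherent complexes of $B$-modules. This is Kiehl's finiteness theorem \cite[Thm.~$2.9'$]{Kie}; see \cite[\S~2]{LN}, and \cite[0CTN]{Sta} for the \'etale site.
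\item[(b)] A finitely presented $\calO_S$-module that is flat over $B$ is pseudo-coherent. To see this, let $S$ be affine. Then $S$ and the module descend to a Noetherian subring $B_0\subset B$ over which both are flat \cite[11.2.6]{EGA}. A resolution of the descended module by finite free modules stays exact after applying $\otimes_{B_0}B$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:pc}]
We use the Frobenius twist of \cite[pp.~247--248]{Fal} and \cite[\S~9]{DMS}. The morphisms constructed below are morphisms of underlying schemes. Let $(W,Q)$ be an object of $\calC(X)$ or $\calC(Y)$. Every section $x$ of $\calJ_Q$ satisfies $x^p=p!\,x^{[p]}\in p\calO_Q$. So the $p$th power map $\calO_Q\to\calO_Q/p$ factors through $\calO_W$. It defines a universal homeomorphism $\phi_Q\colon\bar Q\to W$, functorial in $Q$. Put
\[
S=X_U\times_{U,\phi_T}\bar T.
\]
This scheme is proper, flat, and of finite presentation over $\bar A$. The functor $V\mapsto S_V=V\times_{U,\phi_T}\bar T$ identifies $X_{U,\et}$ with $S_\et$.

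For $(W,Q)\in\calC(V/T)$, the maps $\bar Q\xrightarrow{\phi_Q}W\to V$ and $\bar Q\to\bar T$ define a $\bar T$-morphism $\sigma_Q\colon\bar Q\to S_V$, functorial in $Q$ and $V$. These morphisms give a map of sheaves of $\bar A$-algebras $\calO_S\to u_\ast(\calO/p)$. Thus $Ru_\ast\bar\calE$ is an object of $D(S_\et,\calO_S)$. By \eqref{eq:K} and (a), it suffices to show that this object is pseudo-coherent. That is a local question, so we restrict to $S_V$, with $V$ and $Z$ as in Lemma~\ref{lem:lift}.

Since $V=Z\times_TU$, the scheme $S_V$ is the Frobenius twist of $\bar Z$ over $\bar T$, and $\sigma_Z\colon\bar Z\to S_V$ is the relative Frobenius. The same holds for every \'etale $Z$-scheme, and the relative Frobenius commutes with \'etale base change. Hence the $\calO_{S_V}$-module $u_\ast\calL(\bar\calE)$ is $\sigma_{Z,\ast}\bar\calE_Z$. The resolution of Proposition~\ref{prop:local} is $\calO/p$-linear. So $Ru_\ast\bar\calE$ is represented on $S_V$ by a bounded complex of $\calO_{S_V}$-modules, each a finite sum of copies of $\sigma_{Z,\ast}\bar\calE_Z$.

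The map $\sigma_Z$ is a universal homeomorphism between schemes locally of finite presentation over $\bar A$, so it is finite and of finite presentation. Since $\bar\calE_Z$ is finite locally free and $\bar Z$ is flat over $\bar A$, the module $\sigma_{Z,\ast}\bar\calE_Z$ is finitely presented and flat over $\bar A$. It is pseudo-coherent by (b), and hence so is the bounded complex.
\end{proof}

\begin{rem}
In this section we reduced the coefficients modulo $p$ and kept the site unchanged. So we did not need the divided powers on $\calJ_T$ to descend to $A/pA$, nor to be compatible with the canonical divided powers on $(p)$.
\end{rem}

\end{document}
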